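\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\begin{document}
\title[The Szeg\H o approximation of the half-wave equation]{A short proof of the Szeg\H o approximation for the half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier showed that solutions of
$$i\partial_tu-|D|u=|u|^2u$$
on the torus, with data of small size $\e$ carried by the nonnegative modes, follow the cubic Szeg\H o equation for a long time and remain of size $\e$ in $L^\infty$ for a longer one. We give a short self-contained proof, based on an energy identity for the time derivative of the solution and on an identity for Hankel operators. The proof also extends the $L^\infty$ bound from times of order $\e^{-3}$ to times of order $\e^{-4}$.
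\end{abstract}

\maketitle

\section{Introduction}

This note is about the cubic half-wave equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{HW}
i\partial_tu-|D|u=|u|^2u,\qquad u(0,\cdot)=u_0 ,
\end{equation}
where $D=-i\partial_x$ and $|D|$ multiplies the Fourier coefficient $\hat u(k)$ by $|k|$. Integrals over $\T$ and the inner product $(f|g)=\int f\bar g$ refer to the measure $dx/2\pi$, and $\|f\|_{H^s}^2=\sum_k(1+|k|)^{2s}|\hat f(k)|^2$. Smooth solutions conserve the mass and the energy,
$$\|u\|_{L^2}^2,\qquad \frac12(|D|u\,|\,u)+\frac14\|u\|_{L^4}^4 .$$

Let $\Pi_+$ and $\Pi_-$ be the orthogonal projectors onto the modes $k\ge0$ and $k<0$, and write $f_\pm=\Pi_\pm f$. If one discards the negative modes in \eqref{HW}, one is left with the cubic Szeg\H o equation, in a translating frame:
\begin{equation}\label{Sz}
i\partial_tv-Dv=\Pi_+(|v|^2v),\qquad v(0,\cdot)=u_0 .
\end{equation}
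G\'erard and Grellier found a Lax pair for this equation in \cite{GG1}, and proved in \cite{GG2} that it governs the small solutions of \eqref{HW} with $u_0=\Pi_+u_0$. We prove their theorem in the following stronger form.

\begin{theorem}\label{main}
For every $s>1$ there are constants $\e_0,c\in(0,1)$ and $C>0$ with the following property. Let $u_0=\Pi_+u_0$ satisfy $\|u_0\|_{H^s}\le\e\le\e_0$. Then, for $|t|\le c\,\e^{-4}$, the solutions of \eqref{HW} and \eqref{Sz} satisfy
\begin{align}
\|u(t)\|_{L^\infty}&\le C\e ,\label{Linfty}\\
\|u(t)-v(t)\|_{H^s}&\le C\e^3{\rm e}^{C\e^2|t|}.\label{approx}
\end{align}
In particular, for every $\alpha>0$ and with $c_\alpha=\min(c,\alpha/C)<1$,
\begin{equation}\label{log}
\|u(t)-v(t)\|_{H^s}\le C\e^{3-\alpha}\quad\text{for}\quad |t|\le\frac{c_\alpha}{\e^2}\log\frac1\e .
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{GG2} consists of \eqref{log}, together with \eqref{Linfty} for $t\le c\,\e^{-3}$. Its proof classifies the resonances, removes some of them by a gauge change, and builds a Poincar\'e--Birkhoff normal form. The canonical transformation and the remainders are then estimated in $H^s$ and in the Besov space $B^1_{1,1}$, which is tied to the Lax pair by Peller's theorem on trace class Hankel operators. Pocovnicu \cite{P} gave another proof of the approximation, by the renormalization group method, and went on to the second order. Her version allows $s>\frac12$, but it assumes a bound on $\|v(t)\|_{H^s}$ for all times, and it does not include the $L^\infty$ estimate on the longer interval.

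Our argument needs none of these constructions. In the frame moving with unit speed, it rests on two observations. The first is that the Lax identity survives for functions with negative modes, with a single error term, which is linear in the Hankel operator of these modes. Hence $u_+$ stays bounded as long as $u_-$ is very small in $H^{3/2}$. The second is that this smallness follows from one energy estimate on the time derivative of the solution. Together they give \eqref{Linfty}, and then \eqref{approx} is an application of Gronwall's lemma. Apart from the conservation of mass and energy, we use only textbook facts on Sobolev spaces and trace class operators.

Several ingredients are borrowed. The control of the $L^\infty$ norm through the trace norm of a Hankel operator comes from \cite{GG1,GG2}, and identity \eqref{identity} below extends the Lax identity of \cite{GG1}. The elementary inequalities which replace Peller's theorem are those of G\'erard, Guo and Titi \cite[Appendix]{GGT}. Controlling fast waves through time derivatives is Kreiss's bounded derivative principle \cite{K}. Energies built on time derivatives were used for Schr\"odinger equations by Planchon, Tzvetkov and Visciglia \cite{PTV}, and other modified energies for half-wave equations appear in \cite{OV,T}. Finally, the corrector of Section \ref{end} is the usual one in averaging theory, as in \cite{P}. Such a corrector, and a weighted algebra norm like the one in that section, also occur in Chen's construction of unbounded orbits of \eqref{HW} \cite{C}. What we have not found in earlier work is the use of the two identities \eqref{identity} and \eqref{dE} for this problem, and the time scale $\e^{-4}$ in \eqref{Linfty}.

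Section \ref{Lax} is devoted to the approximate Lax pair, and Section \ref{proof} to the proof of Theorem \ref{main}. Throughout, $s>1$ is fixed, and $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the Sobolev exponents involved.

\section{An approximate Lax pair and its main consequence}\label{Lax}

We set $N(f)=|f|^2f$, and we measure functions in the Wiener algebra $W$:
$$\|f\|_{L^\infty}\le\|f\|_W:=\sum_{k\in\Z}|\hat f(k)|\lesssim\|f\|_{H^\sigma},\qquad\sigma>\tfrac12 .$$

\begin{lemma}\label{hankel}
There is a constant $C_0=C_0(s)$ such that every smooth function $f$ on $[0,T]\times\T$ with $i\partial_tf_+=\Pi_+N(f)$ satisfies, for $0\le t\le T$,
$$\|f_+(t)\|_W\le C_0\|f_+(0)\|_{H^s}+C_0\int_0^t\|f\|_W^2\,\|f_-\|_{H^{3/2}}\,d\tau .$$
\end{lemma}

\begin{proof}
Define an operator $\Gamma=\Gamma_f$ on $L^2(\T)$ by $\Gamma h(x)=f(x)h(-x)$. Its norm is $\|f\|_{L^\infty}$, and its matrix in the basis $e_k={\rm e}^{ikx}$ is $(\hat f(j+k))_{j,k\in\Z}$. The two Hankel operators
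$$A=\Pi_+\Gamma\Pi_+,\qquad B=\Pi_-\Gamma\Pi_-$$
therefore depend only on $f_+$ and on $f_-$ respectively, and they do so linearly. Their trace norms satisfy
\begin{equation}\label{trace}
\tfrac12\|f_+\|_W\le\|A\|_1\lesssim\|f_+\|_{H^s},\qquad \|B\|_1\lesssim\|f_-\|_{H^{3/2}} .
\end{equation}
Indeed, the trace norm of an operator is at most the sum of the norms of its columns, and
$$\|Ae_k\|_{L^2}\le(1+|k|)^{-s}\|f_+\|_{H^s},\qquad\|Be_k\|_{L^2}\le(1+|k|)^{-3/2}\|f_-\|_{H^{3/2}} .$$
This gives the upper bounds. For the lower bound, recall that $\sum_j|(A\phi_j|\psi_j)|\le\|A\|_1$ for all orthonormal families $(\phi_j)$, $(\psi_j)$, and note that $\hat f(2j)=(Ae_j|e_j)$ and $\hat f(2j+1)=(Ae_j|e_{j+1})$ for $j\ge0$.

Since $\Gamma\Gamma^*$ is the multiplication by $|f|^2$, we have $\Gamma_{N(f)}=\Gamma\Gamma^*\Gamma$. The equation for $f_+$ thus says that $i\partial_tA=\Pi_+\Gamma\Gamma^*\Gamma\Pi_+$. Splitting the middle factor as $\Gamma^*=\Gamma^*\Pi_++\Pi_+\Gamma^*\Pi_-+B^*$, we obtain
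\begin{equation}\label{identity}
i\partial_tA=S_1A+AS_2+R ,
\end{equation}
where
$$S_1=\Pi_+\Gamma\Gamma^*\Pi_+,\qquad S_2=\Pi_+\Gamma^*\Pi_-\Gamma\Pi_+,\qquad R=\Pi_+\Gamma B^*\Gamma\Pi_+ .$$
The operators $S_1$ and $S_2$ are bounded, self-adjoint and norm continuous in $t$. Hence the solutions of
$$\partial_tV_1=iV_1S_1,\qquad\partial_tV_2=iS_2V_2,\qquad V_1(0)=V_2(0)=I$$
are unitary, and \eqref{identity} becomes $i\partial_t(V_1AV_2)=V_1RV_2$. Consequently
$$\|A(t)\|_1\le\|A(0)\|_1+\int_0^t\|R\|_1\,d\tau\le\|A(0)\|_1+\int_0^t\|f\|_{L^\infty}^2\|B\|_1\,d\tau ,$$
and \eqref{trace} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{First reductions}
The symmetry $u(t,x)\mapsto\overline{u(-t,-x)}$ preserves both equations and the hypothesis, so we only consider $t\ge0$. Write $u(t,x)=U(t,x-t)$ and $v(t,x)=w(t,x-t)$. This changes none of our norms, and the equations become
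\begin{equation}\label{moving}
i\partial_tU=LU+N(U),\qquad i\partial_tw=\Pi_+N(w),\qquad U(0)=w(0)=u_0 ,
\end{equation}
with $L=|D|-D=2|D|\Pi_-$. Observe that $w_-=0$, that $Lu_0=Lw=0$, and that
\begin{equation}\label{elliptic}
\|f_-\|_{H^{1/2}}^2\le(Lf|f),\qquad\|f_-\|_{H^{3/2}}\le\|Lf\|_{H^{1/2}} .
\end{equation}

For $\sigma\ge0$, Young's inequality and $(1+|j+k|)^\sigma\lesssim(1+|j|)^\sigma+(1+|k|)^\sigma$ give
\begin{equation}\label{product}
\|fg\|_W\le\|f\|_W\|g\|_W,\qquad\|fg\|_{H^\sigma}\lesssim\|f\|_W\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_W .
\end{equation}
In particular $\|N(f)\|_{H^\sigma}\lesssim\|f\|_W^2\|f\|_{H^\sigma}$, and $N$ is Lipschitz on the bounded subsets of $H^\sigma$ if $\sigma>\frac12$. For such $\sigma$, the contraction principle provides unique local solutions of \eqref{moving} in $H^\sigma$, and Duhamel's formula with Gronwall's lemma yields
\begin{equation}\label{growth}
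\|f(t)\|_{H^\sigma}\le\|u_0\|_{H^\sigma}\exp\Big(C_\sigma\int_0^t\|f\|_W^2\,d\tau\Big),\qquad f=U\text{ or }w .
\end{equation}
A solution therefore persists, with all the regularity of its datum, as long as it is bounded in $W$.

We may assume that $u_0$ is smooth. Indeed, the partial Fourier sums of $u_0$ satisfy the hypothesis with the same $\e$. We shall bound the corresponding solutions in $W$ on $[0,c\,\e^{-4}]$, uniformly. They are then bounded in $H^s$ by \eqref{growth}, so they converge in $C([0,c\,\e^{-4}],H^s)$ by Gronwall's lemma, and the estimates pass to the limit.

\subsection{Study of the negative modes}
Let $C_0$ be the constant of Lemma \ref{hankel}, and let $\e\le1$.

\begin{lemma}\label{negative}
There is a constant $c_0=c_0(s)>0$ such that, if $T\le c_0\e^{-4}$ and $\|U\|_W\le2C_0\e$ on $[0,T]$, then $\|U_-\|_{H^{3/2}}\lesssim\e^3$ on $[0,T]$.
\end{lemma}

\begin{proof}
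The conservation of mass and energy gives $\|U\|_{H^{1/2}}\lesssim\e$. Hence, by \eqref{product},
\begin{equation}\label{N}
\|N(U)\|_{H^{1/2}}\lesssim\e^3\quad\text{on }[0,T].
\end{equation}
The function $z=\partial_tU$ solves the linearized equation
$$i\partial_tz=Lz+2|U|^2z+U^2\bar z ,$$
whose natural energy is
$$E=(Lz|z)+\int_\T\Big(2|U|^2|z|^2+\Re(U^2\bar z^2)\Big).$$
When we differentiate $E$ in time, the terms in which the derivative falls on $z$ add up to
$$2\Re\big(Lz+2|U|^2z+U^2\bar z\,\big|\,\partial_tz\big)=2\Re(i\partial_tz|\partial_tz)=0 .$$
In the remaining terms the derivative falls on $U$, and $\partial_tU=z$. Thus
\begin{equation}\label{dE}
\frac{dE}{dt}=6\int_\T\Re(U\bar z)\,|z|^2 .
\end{equation}

The integrand in the definition of $E$ is nonnegative, so $\|z_-\|_{H^{1/2}}^2\le E$ by \eqref{elliptic}. Moreover $z_+=-i\Pi_+N(U)$ and, because $Lu_0=0$, $z(0)=-iN(u_0)$. By \eqref{N},
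$$\|z\|_{H^{1/2}}^2\lesssim\e^6+E,\qquad E(0)\lesssim\e^6 .$$
Since $H^{1/2}\subset L^3$, identity \eqref{dE} now gives $|dE/dt|\lesssim\e(\e^6+E)^{3/2}$. In other words, $y=(\e^6+E)^{-1/2}$ satisfies $|dy/dt|\lesssim\e$ and $y(0)\gtrsim\e^{-3}$. If $c_0$ is small enough, it follows that $y\gtrsim\e^{-3}$ on $[0,T]$, and so $\|z\|_{H^{1/2}}\lesssim\e^3$. Finally, by \eqref{elliptic}, \eqref{moving} and \eqref{N},
\[
\|U_-\|_{H^{3/2}}\le\|LU\|_{H^{1/2}}=\|iz-N(U)\|_{H^{1/2}}\lesssim\e^3 .\qedhere
\]
\end{proof}

\subsection{The $L^\infty$ estimate}
Lemma \ref{hankel} applies to both $w$ and $U$. As $w_-=0$, it gives $\|w(t)\|_W\le C_0\e$ for all $t\ge0$, and in particular $\|u_0\|_W\le C_0\e$.

Let $c\le c_0$, and suppose that $\|U\|_W\le2C_0\e$ on $[0,T]$ for some $T\le c\,\e^{-4}$. By Lemmas \ref{hankel} and \ref{negative}, we have on this interval
$$\|U\|_W\le\|U_+\|_W+\|U_-\|_W\le C_0\e+C(\e^5T+\e^3)\le\big(C_0+Cc+C\e_0^2\big)\e ,$$
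where $C$ depends only on $s$. Fix $c$ and $\e_0$ so small that the right-hand side is at most $\frac32C_0\e$. By continuity, $U$ exists on $[0,c\,\e^{-4}]$ and
\begin{equation}\label{W}
\|U(t)\|_W+\|w(t)\|_W\le3C_0\e,\qquad0\le t\le c\,\e^{-4}.
\end{equation}
This proves \eqref{Linfty}.

\subsection{End of the proof}\label{end}
Fix $T\le c\,\e^{-4}$. By \eqref{growth} and \eqref{W}, the $H^s$ norms of $U$ and $w$ on $[0,T]$ are at most $\rho\e$, where $\rho={\rm e}^{C\e^2T}$. So both functions are $\mathcal O(\e)$ on $[0,T]$ in the norm
$$\|f\|_X=\|f\|_W+\rho^{-1}\|f\|_{H^s}.$$
By \eqref{product}, we have $\|fg\|_X\lesssim\|f\|_X\|g\|_X$, with a constant independent of $\rho$. Complex conjugation and ${\rm e}^{-itL}$ preserve this norm. It is not increased by $\Pi_+$, nor by the multiplier $L^{-1}\Pi_-$, whose symbol is $1/(2|k|)$ for $k<0$ and $0$ otherwise. Set
$$g=L^{-1}\Pi_-N(w),\qquad r=U-w+g .$$
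Since $\|w\|_X\lesssim\e$ and $\|\partial_tw\|_X=\|\Pi_+N(w)\|_X\lesssim\e^3$, we have
$$\|g\|_X\lesssim\e^3,\qquad\|\partial_tg\|_X\lesssim\e^5 .$$
From \eqref{moving} and $Lr=LU+\Pi_-N(w)$ we get
$$i\partial_tr-Lr=N(U)-N(w)+i\partial_tg,\qquad r(0)=g(0).$$
As $\|N(U)-N(w)\|_X\lesssim\e^2\|r-g\|_X$, Duhamel's formula gives
$$\|r(t)\|_X\lesssim\e^3+\e^2\int_0^t\big(\e^3+\|r(\tau)\|_X\big)\,d\tau,\qquad0\le t\le T .$$
Gronwall's lemma, applied to $\e^3+\|r\|_X$, yields $\|r(T)\|_X\lesssim\e^3{\rm e}^{C'\e^2T}$. Therefore
$$\|u(T)-v(T)\|_{H^s}\le\rho\,\|r(T)-g(T)\|_X\lesssim\e^3{\rm e}^{(C+C')\e^2T},$$
which is \eqref{approx}. Lastly, with the constants of the statement, $|t|\le c_\alpha\e^{-2}\log\frac1\e$ implies both $|t|\le c\,\e^{-4}$ and ${\rm e}^{C\e^2|t|}\le\e^{-\alpha}$, whence \eqref{log}. \qed

\end{document}
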